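\documentclass[journal, onecolumn, 11pt]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\BS}{\mathcal{B}^{\rm S}}
\newcommand{\BD}{\mathcal{B}^{\rm D}}
\newcommand{\BI}{\mathcal{B}^{\rm I}}
\newcommand{\BID}{\mathcal{B}^{\rm ID}}
\newcommand{\BSD}{\mathcal{B}^{\rm SD}}
\newcommand{\BSI}{\mathcal{B}^{\rm SI}}
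\newcommand{\Bedit}{\mathcal{B}^{\rm edit}}
\DeclareMathOperator{\des}{des}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{One Checksum for Sequence Reconstruction\\ from Single Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reconstruction code allows a codeword of length $n$ to be recovered from any $N$ distinct noisy reads.
For reads affected by one substitution, insertion or deletion, Cai, Kiah, Nguyen and Yaakobi showed that the optimal redundancy falls from about $\log_q n$ to $\log_q\log_q n+\Theta(1)$, and then to a constant, as $N$ grows.
We give a short, self-contained proof of their theorem, including the lower bounds and all variants of the channel.
The proof rests on one checksum, in which the weight of each symbol is multiplied by the number of descents from that symbol onwards.
A modulus of order $n$ gives the codes for one read, and a modulus of order $\log n$ gives the codes for three reads.
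The result is also sharper than the original.
For every fixed alphabet size $q$, one edit can be corrected with $\log_q n+O(1)$ redundant symbols, which removes an $O(\log\log n)$ term for $q\ge 3$.
\end{abstract}

\section{Introduction}

Some storage devices return several corrupted copies of each stored word.
A DNA sequencer reads many copies of one strand~\cite{Organick}, and a racetrack memory may scan one track with several heads~\cite{Chee}.
Additional copies should reduce the need for redundancy, and one would like to know by how much.

Cai, Kiah, Nguyen and Yaakobi~\cite{CKNY} answered this question when each copy suffers a single {\em edit}, that is, one substitution, insertion or deletion.
Their proof combines two notions of confusability, three constructions based on inversions, a nonbinary single-edit code from~\cite{CCGKN}, and lower bounds from a companion paper~\cite{CKY}.

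In this paper, a single checksum replaces all four of these constructions.
Its analysis consists of one identity and one estimate.
The remaining steps are short counting arguments, and we prove them in full, so that no outside result is needed.

\section{Problem Statement and Contributions}

Fix $q\ge2$ and let $\Sigma_q=\{0,1,\ldots,q-1\}$. Asymptotic notation refers to $n\to\infty$, with constants that may depend on $q$.
For $\bx\in\Sigma_q^n$, the sets $\BS(\bx)$, $\BD(\bx)$ and $\BI(\bx)$ consist of the words produced from $\bx$ by at most one substitution, by one deletion, and by one insertion, respectively. Their unions are
\[
\BID=\BI\cup\BD,\qquad \BSD=\BS\cup\BD,\qquad \BSI=\BS\cup\BI,\qquad \Bedit=\BS\cup\BD\cup\BI .
\]
A {\em common read} of $\bx$ and $\by$ is a word in $\Bedit(\bx)\cap\Bedit(\by)$.

Let $B$ be one of these error-balls. Following~\cite{CKNY}, we call $\C\subseteq\Sigma_q^n$ an {\em $(n,N;B)$-reconstruction code} if $|B(\bx)\cap B(\by)|<N$ for all distinct $\bx,\by\in\C$.
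The {\em redundancy} of $\C$ is $n-\log_q|\C|$, and $\rho(n,N;B)$ is the least redundancy of such a code.
Throughout, $q'$ denotes the least odd integer with $q'\ge q$.

\subsection{Related Work}

The reconstruction problem is due to Levenshtein~\cite{Lev01}.
For two reads and one binary deletion, Chee {\em et al.}~\cite{Chee} obtained redundancy $\log_2\log_2n+O(1)$.
They forbade long periodic subwords and used a checksum with a small modulus, in the manner of the shifted Varshamov--Tenengolts (VT) codes of~\cite{Schoeny}.
This method was extended to single edits in~\cite{CKNY}, and we use it too.
The matching lower bound was proved with clique covers by Chrisnata, Kiah and Yaakobi~\cite{CKY}.
Later work treats balanced codes~\cite{WZ} and bursts of edits~\cite{SXG}.

For one read, redundancy $\log_q n+O(1)$ is classical for a binary edit~\cite{Lev66} and for a $q$-ary deletion~\cite{Ten}.
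For a nonbinary edit, Cai {\em et al.}~\cite{CCGKN} achieved $\log_q n+O(\log\log n)$.
The simplest earlier proof of that bound known to us is by Gabrys, Guruswami, Ribeiro and Wu~\cite{GGRW}.
They use a VT sum with symbol weights of order $\log n$, restricted to words that satisfy run-length conditions on certain subsequences.
The same bound is quoted in the recent paper of Ye and Ge~\cite{YG}, whose codes of redundancy $\log_q n+O(1)$ handle only edits that change the length.

Our checksum combines two of these ideas: the use of descents, from Tenengolts~\cite{Ten}, and the use of symbol weights, from~\cite{GGRW}.
It is also related to the run-based sketches of Guruswami and H{\aa}stad~\cite{GH}.

\subsection{Main Contributions}

We prove all five theorems on $\rho(n,N;B)$ in \cite[Section~V]{CKNY}, in a somewhat stronger form.
Table~\ref{tab:summary} compares the results for the main case $B=\Bedit$.

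\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Reads & Alphabet & Result of \cite{CKNY} & Theorem~\ref{thm:main}\\ \hline
$N\in\{1,2\}$ & $q=2$ & $\log_2n+\Theta(1)$ & same\\
$N\in\{1,2\}$ & $q\ge3$ & $\log_qn+O(\log\log n)$ & $\log_qn+\Theta(1)$\\
$N\in\{3,4\}$ & $q\ge2$ & $\log_q\log_qn+\Theta(1)$ & same\\
$N=5$ & $q=2$ & between $\log_23-o(1)$ and $2$ & $\log_23-o(1)$\\
$N=6$ & $q=2$ & $1-o(1)$ & same\\
$N\in\{5,6\}$ & $q\ge3$ & between $1$ and $2$ & between $1$ and $\log_qq'$\\
$7\le N\le q+3$ & $q\ge4$ & $1$ & same\\
$N\ge\max\{7,q+4\}$ & $q\ge2$ & $0$ & same\\ \hline
\end{tabular}
\caption{The optimal redundancy $\rho(n,N;\Bedit)$.}
\label{tab:summary}
\end{table}

Section~\ref{sec:intersection} computes all intersection sizes from two parameters of a pair of words. It condenses the case analysis of \cite[Section~III]{CKNY}.
Section~\ref{sec:codes} contains the new ingredient, Proposition~\ref{prop:checksum}, and the codes.
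The weights there do not depend on $n$, and the one-read code needs no run-length condition.
To our knowledge, it is the first single-edit code with redundancy $\log_qn+O(1)$ for $q\ge3$.
Section~\ref{sec:bounds} proves the lower bounds. There we use the clique cover of~\cite{CKY}, stated once for an arbitrary clique and estimated more briefly.

\section{Intersections of Error-Balls}
\label{sec:intersection}

We say that a word $\bu$ has {\em period two} if $u_t=u_{t+2}$ whenever both symbols exist. Constant words are included.
Two words form a {\em transposition pair} if they equal $\ba\alpha\beta\bb$ and $\ba\beta\alpha\bb$ for distinct symbols $\alpha,\beta$.

\begin{definition}
Let $\bx,\by\in\Sigma_q^n$ be distinct, and let $i$ and $j$ be the first and last positions where they differ.
Their {\em span} is $\ell=j-i+1$. We write $d$ for their Hamming distance, and $\sigma\in\{0,1,2\}$ for the number of true statements among
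\[
\text{(L)}\quad y_t=x_{t+1}\ \text{ for all } i\le t<j,\qquad\qquad
\text{(R)}\quad x_t=y_{t+1}\ \text{ for all } i\le t<j.
\]
In particular, $\sigma=2$ when $d=1$.
\end{definition}

\begin{proposition}\label{prop:sizes}
Let $\bx,\by\in\Sigma_q^n$ be distinct.
\begin{enumerate}[(i)]
\item $|\BS(\bx)\cap\BS(\by)|$ equals $q$, $2$ or $0$, according as $d=1$, $d=2$ or $d\ge3$.
\item $|\BD(\bx)\cap\BD(\by)|$ equals $\sigma$ if $d\ge2$, and equals $1$ if $d=1$.
\item $|\BI(\bx)\cap\BI(\by)|=\sigma$.
\item If $\sigma=2$, or if $d=2$ and $\sigma=1$, then $x_{i+1}\cdots x_{j-1}$ has period two.
Moreover, $d=\sigma=2$ exactly for transposition pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $d=1$, the intersection consists of the words that agree with $\bx$ outside position $i$.
If $d=2$, it consists of the two words obtained from $\bx$ by copying $y_i$ or $y_j$. If $d\ge3$, it is empty by the triangle inequality.

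(ii) Suppose that deleting position $k$ of $\bx$ and position $m\ge k$ of $\by$ gives the same word $\bz$.
Then $\bx$ and $\by$ agree outside $[k,m]$, so $k\le i\le j\le m$.
Hence $y_t=z_t=x_{t+1}$ for $i\le t<j$, which is (L), and $\bz=y_1\cdots y_{j-1}x_{j+1}\cdots x_n$.
Conversely, under (L) this word arises both by deleting $x_i$ and by deleting $y_j$.
The case $m\le k$ corresponds in the same way to (R) and the word $x_1\cdots x_{j-1}y_{j+1}\cdots y_n$.
The two words coincide if and only if $i=j$.

(iii) Suppose that deleting position $k$ of $\bz$ gives $\by$, and deleting position $m>k$ gives $\bx$. Then $k\le i\le j<m$.
Hence $y_t=z_{t+1}=x_{t+1}$ for $i\le t<j$, which is (L), and $\bz=x_1\cdots x_jy_j\cdots y_n$.
Conversely, under (L) this word yields $\by$ on deleting $x_i$ and yields $\bx$ on deleting $y_j$.
The case $m<k$ corresponds to (R) and the word $y_1\cdots y_jx_j\cdots x_n$. The two words differ at position $j$.

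(iv) If $\sigma=2$, then $x_t=y_{t+1}=x_{t+2}$ for $i\le t\le j-2$.
If $d=2$, then $x_t=y_t$ for $i<t<j$, so either (L) or (R) makes $x_{i+1}\cdots x_{j-1}$ constant.
If $d=\sigma=2$, then $x_{i+1}=y_i\ne x_i=y_{i+1}$, so $j=i+1$ and the words form a transposition pair. The converse is immediate.
\end{proof}

The three kinds of error produce words of different lengths, so the sizes add. This gives Table~\ref{tab:sizes}.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cl|cccccc}
\hline
Row & Pair & $\BD$ & $\BI$ & $\BID$ & $\BSD$ & $\BSI$ & $\Bedit$\\ \hline
1 & $d=1$ & 1 & 2 & 3 & $q+1$ & $q+2$ & $q+3$\\
2 & $d=2$, $\sigma=2$ (transposition) & 2 & 2 & 4 & 4 & 4 & 6\\
3 & $d=2$, $\sigma=1$ & 1 & 1 & 2 & 3 & 3 & 4\\
4 & $d\ge3$, $\sigma=2$ & 2 & 2 & 4 & 2 & 2 & 4\\ \hline
5 & $d=2$, $\sigma=0$ & 0 & 0 & 0 & 2 & 2 & 2\\
6 & $d\ge3$, $\sigma=1$ & 1 & 1 & 2 & 1 & 1 & 2\\
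7 & $d\ge3$, $\sigma=0$ & 0 & 0 & 0 & 0 & 0 & 0\\ \hline
\end{tabular}
\caption{The size of $B(\bx)\cap B(\by)$. In Rows 1--4, the word $x_{i+1}\cdots x_{j-1}$ has period two.}
\label{tab:sizes}
\end{table}

\section{Reconstruction Codes from One Checksum}
\label{sec:codes}

A {\em descent} of $\bx$ is a position $t$ with $x_t>x_{t+1}$, and $\des(\bx)$ is the number of descents.
We can count descents by splitting a word at any symbol $\gamma$:
\begin{equation}\label{eq:split}
\des(\ba\gamma\bb)=\des(\ba\gamma)+\des(\gamma\bb).
\end{equation}

\begin{definition}
Give the symbol $\gamma\in\Sigma_q$ the {\em weight} $w(\gamma)=2q^2-2\gamma-1$.
The weight of a word is the sum of the weights of its symbols, and the empty word has weight $0$.
The {\em checksum} of $\bx\in\Sigma_q^n$ is
\[
F(\bx)\triangleq\sum_{t=1}^n w(x_t)\,\des(x_tx_{t+1}\cdots x_n).
\]
\end{definition}

We use only that the symbol weights are distinct odd integers lying strictly between $2q(q-1)$ and $2q^2$.

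\begin{example}
Let $q=3$, so that $0,1,2$ have weights $17,15,13$.
The words $102$ and $021$ have the common read $02$. As noted in~\cite{GGRW}, the VT sum $\sum_t tx_t$ does not separate them.
However, $F(102)=15$, while $F(021)=17+13=30$.
\end{example}

\begin{proposition}\label{prop:checksum}
Let $\bx,\by\in\Sigma_q^n$ be distinct words of span $\ell$ with a common read.
Suppose that $\des(\bx)=\des(\by)$ and that each symbol occurs equally often in $\bx$ and in $\by$. Then
\[
0<|F(\bx)-F(\by)|<6q^2\ell .
\]
\end{proposition}

\begin{proof}
Since the symbol counts agree, $d\ge2$. After exchanging $\bx$ and $\by$ if necessary, we can write
\[
\bx=\ba\,\alpha\bu\beta\,\bb,\qquad \by=\ba\,\beta\bu\alpha\,\bb,\qquad |\alpha\bu\beta|=\ell,
\]
where $\bu$ is nonempty, $\alpha$ is a symbol, and $\beta$ is either {\em empty} or a symbol other than $\alpha$.
Indeed, if $\sigma\ge1$, we may assume (L), and the equal counts force $x_i=y_j$. This is the case where $\beta$ is empty.
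If $\sigma=0$, then $d=2$ by Table~\ref{tab:sizes}, and the equal counts force the two symbols to be swapped. They are not adjacent, since a transposition pair has $\sigma=2$.

\smallskip
{\em The identity.} Set
\[
A=\des(\alpha\bu\alpha),\qquad A'=\des(\beta\bu\beta),\qquad W=w(\alpha\bu\beta),\qquad
\epsilon=\des(\bu\beta\bb)-\des(\bu\alpha\bb).
\]
By \eqref{eq:split}, we have $\des(\bv\beta\bb)-\des(\bv\alpha\bb)=\epsilon$ for every word $\bv$ that ends in the last symbol of $\bu$.
For each displayed symbol, we subtract its multiplier in $F(\by)$ from its multiplier in $F(\bx)$.
\begin{itemize}
\item For a symbol of $\bb$, the difference is $0$. The same holds for a symbol of $\ba$, by \eqref{eq:split} and $\des(\bx)=\des(\by)$.
\item For a symbol of $\bu$, the difference is $\epsilon$.
\item For $\alpha$, it is $\des(\alpha\bu\beta\bb)-\des(\alpha\bb)=\epsilon+\des(\alpha\bu\alpha\bb)-\des(\alpha\bb)=\epsilon+A$.
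\item For $\beta$, if nonempty, it is $\des(\beta\bb)-\des(\beta\bu\alpha\bb)=\epsilon+\des(\beta\bb)-\des(\beta\bu\beta\bb)=\epsilon-A'$.
\end{itemize}
Therefore,
\begin{equation}\label{eq:identity}
F(\bx)-F(\by)=\epsilon W+w(\alpha)A-w(\beta)A'.
\end{equation}

{\em The estimate.} The word $\alpha\bu\alpha$ returns to its first symbol after $|\bu|+1$ steps.
Each descent goes down by at least $1$, and every other step goes up by at most $q-1$.
Hence $A\le(q-1)(|\bu|+1-A)$, that is, $qA\le(q-1)(|\bu|+1)$. So
\[
0\le w(\alpha)A\le 2q(q-1)(|\bu|+1)<w(\alpha\bu)\le W.
\]
Likewise $0\le w(\beta)A'<W$, trivially so if $\beta$ is empty. Thus
\begin{equation}\label{eq:estimate}
|w(\alpha)A-w(\beta)A'|<W.
\end{equation}
An edit destroys at most two adjacent pairs and creates at most two, so $|\epsilon|\le2$.
It follows that $|F(\bx)-F(\by)|<3W<6q^2\ell$.

Finally, suppose that $F(\bx)=F(\by)$. As $\epsilon$ is an integer, \eqref{eq:identity} and \eqref{eq:estimate} give $\epsilon=0$ and $w(\alpha)A=w(\beta)A'$.
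Note that $A=0$ only if every symbol of $\bu$ is $\alpha$.
\begin{itemize}
\item If $\beta$ is empty, then $A=0$, and so $\bx=\by$, a contradiction.
\item If $\beta$ is a symbol, then $|A-A'|\le1$. Indeed, raising both end symbols of $\alpha\bu\alpha$ can only create a descent at the first step and destroy one at the last.
The weights are odd, so $A\equiv A'\pmod 2$, and hence $A=A'$.
The weights are distinct, so $A=A'=0$. Every symbol of $\bu$ then equals both $\alpha$ and $\beta$, a contradiction.\qedhere
\end{itemize}
\end{proof}

Both nonconstant ranges of the redundancy now come from one construction.

\begin{theorem}[Single Edit, $N\in\{1,3\}$]\label{thm:codes}
For an integer $P\ge1$, partition $\Sigma_q^n$ into {\em $P$-classes} according to
\begin{enumerate}[(a)]
\item the number of descents and the number of occurrences of each symbol, all modulo $5$;
\item the checksum $F$ modulo $6q^2P$.
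\end{enumerate}
There are at most $MP$ classes, where $M=6q^2\,5^{q+1}$, and the following hold.
\begin{enumerate}[(i)]
\item For $P=n$, every $P$-class is an $(n,1;\Bedit)$-reconstruction code. Some class has redundancy at most $\log_q(Mn)$.
\item For $P=\lceil\log_qn\rceil+4$, let $\R$ be the set of words with no $P-1$ consecutive symbols of period two.
The intersection of a $P$-class with $\R$ contains no pair from Rows 1--4 of Table~\ref{tab:sizes}, and so it is an $(n,3;\Bedit)$-reconstruction code.
Some such intersection has redundancy at most $1+\log_q(MP)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that two distinct words of one $P$-class with span $\ell\le P$ have no common read.
An edit changes each count in (a) by at most two. So if there were a common read, the counts of the two words would differ by at most four, and hence be equal.
Proposition~\ref{prop:checksum} would then give $0<|F(\bx)-F(\by)|<6q^2P$, contrary to (b).

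Every span is at most $n$, so (i) follows from the claim and the pigeonhole principle.

For (ii), a pair in $\R$ from Rows 1--4 has a common read, and Proposition~\ref{prop:sizes}(iv) gives $\ell-2\le P-2$. By the claim, it cannot lie in one class.
A uniformly random word lies outside $\R$ with probability at most $nq^{2-(P-1)}\le 1/q$.
Hence $|\R|\ge q^{n-1}$, and the pigeonhole principle applies again.
\end{proof}

For larger $N$, only Rows 1 and 2 matter. Excluding them is the classical task of a check digit~\cite{Verhoeff}.

\begin{proposition}\label{prop:parity}
There are codes in $\Sigma_q^n$ that contain
\begin{enumerate}[(i)]
\item no pair from Row 1, with redundancy $1$;
\item no pair from Row 2, with redundancy at most $1$, when $q=2$;
\item no pair from Row 1 or Row 2, with redundancy at most $\log_qq'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a largest set of words on which, respectively, $\sum_tx_t \bmod q$, $\sum_ttx_t\bmod 2$, or $\sum_t(-1)^tx_t\bmod q'$ is constant.
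A substitution changes the first and third sums by some $\delta$ with $0<|\delta|<q$.
A binary transposition changes the second sum by $\pm1$.
A transposition of $\alpha$ and $\beta$ changes the third sum by $\pm2(\alpha-\beta)$, which is nonzero modulo the odd number $q'\ge q$.
\end{proof}

\section{Asymptotically Exact Bounds on the Redundancy}
\label{sec:bounds}

Apart from sphere packing and puncturing, every lower bound comes from the following form of the clique cover of~\cite{CKY}.

\begin{proposition}\label{prop:clique}
Let $1\le k\le\frac12\log_qn$ and let $K\subseteq\Sigma_q^k$ be nonempty.
Suppose that $\C\subseteq\Sigma_q^n$ contains no two words $\ba\bc\bb$ and $\ba\bc'\bb$ with distinct $\bc,\bc'\in K$.
Then $\C$ has redundancy at least $\log_q|K|-o(1)$, uniformly in $k$ and $K$.
\end{proposition}

\begin{proof}
Cut each word into $m=\lfloor n/k\rfloor$ blocks of length $k$ and a remainder.
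If a word has a block in $K$, let its first such block range over $K$.
This partitions the words having a block in $K$ into sets of size $|K|$, each containing at most one codeword.
The remaining words form a fraction at most $(1-q^{-k})^m\le e^{-m/\sqrt n}$ of $\Sigma_q^n$.
Since $|K|\le\sqrt n$ and $m/\sqrt n=\Omega(\sqrt n/\log n)$, we get
\[
\frac{|\C|}{q^n}\le\frac1{|K|}+e^{-m/\sqrt n}=\frac{1+o(1)}{|K|}.\qedhere
\]
\end{proof}

\begin{theorem}[Single Edit]\label{thm:main}
For every $q\ge2$,
\[
\rho(n,N;\Bedit)=
\begin{cases}
\log_qn+\Theta(1), & \text{if } N\in\{1,2\},\\
\log_q\log_qn+\Theta(1), & \text{if } N\in\{3,4\},\\
\log_23-o(1), & \text{if } q=2 \text{ and } N=5,\\
1-o(1), & \text{if } q=2 \text{ and } N=6,\\
1, & \text{if } 7\le N\le q+3,\\
0, & \text{if } N\ge\max\{7,q+4\}.
\end{cases}
\]
If $q\ge3$ and $N\in\{5,6\}$, then $1\le\rho(n,N;\Bedit)\le\log_qq'<2$.
\end{theorem}

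\begin{proof}
A set of words is an $(n,N;\Bedit)$-reconstruction code exactly when it contains no pair from the rows of Table~\ref{tab:sizes} whose last entry is at least $N$. We call these rows {\em forbidden}.

When $N\in\{1,2\}$, Theorem~\ref{thm:codes}(i) gives the upper bound.
All pairs with $d\le2$ are forbidden, so the substitution balls of the codewords are disjoint. Hence $|\C|\,(1+(q-1)n)\le q^n$.

When $N\in\{3,4\}$, Theorem~\ref{thm:codes}(ii) gives the upper bound.
For the lower bound, apply Proposition~\ref{prop:clique} with $k=\lfloor\frac12\log_qn\rfloor$ and
\[
K_1=\{0^t\,1\,0^{k-1-t}: 0\le t<k\},\qquad |K_1|=k.
\]
Any two words of $K_1$ have $d=2$ and $\sigma\ge1$, so they lie in the forbidden Rows 2 and 3. Adding a common prefix and suffix changes neither $d$ nor $\sigma$.

When $N\ge5$, only Rows 1 and 2 can be forbidden, and there are four cases.
\begin{itemize}
\item {\em Both rows} ($q=2$ and $N=5$, or $q\ge3$ and $N\in\{5,6\}$).
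Proposition~\ref{prop:parity}(iii) gives the upper bound $\log_qq'$.
The codewords remain distinct after removing the last coordinate, so the redundancy is at least $1$.
For $q=2$, Proposition~\ref{prop:clique} with $K=\{00,01,10\}$ raises this to $\log_23-o(1)$.
\item {\em Row 2 only} ($q=2$ and $N=6$).
Use Proposition~\ref{prop:parity}(ii), and Proposition~\ref{prop:clique} with $K=\{01,10\}$.
\item {\em Row 1 only} ($7\le N\le q+3$).
Use Proposition~\ref{prop:parity}(i), and remove the last coordinate as before.
\item {\em Neither row} ($N\ge\max\{7,q+4\}$). Take $\C=\Sigma_q^n$.\qedhere
\end{itemize}
\end{proof}

The other columns of Table~\ref{tab:sizes} require no further codes.

\begin{theorem}[Other Error-Balls]\label{thm:others}
Set $(N_1,N_2)=(1,2)$ for $\BD$ and $\BI$, $(N_1,N_2)=(2,4)$ for $\BID$, and $(N_1,N_2)=(2,3)$ for $\BSD$ and $\BSI$.
For each of these error-balls $B$ and every $q\ge2$,
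\[
\rho(n,N;B)=
\begin{cases}
\log_qn+\Theta(1), & \text{if } N\le N_1,\\
\log_q\log_qn+\Theta(1), & \text{if } N_1<N\le N_2.
\end{cases}
\]
For $N>N_2$, we have $\rho(n,N;B)=0$ except in the following cases.
\begin{enumerate}[(i)]
\item If $q=2$, then $\rho(n,4;\BSD)=1-o(1)$ and $\rho(n,4;\BSI)=\log_23-o(1)$.
\item If $q\ge3$ and $B\in\{\BSD,\BSI\}$, then $1\le\rho(n,4;B)\le\log_qq'$.
\item $\rho(n,N;\BSD)=1$ for $5\le N\le q+1$, and $\rho(n,N;\BSI)=1$ for $5\le N\le q+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
When $N\le N_1$, Theorem~\ref{thm:codes}(i) gives the upper bound.
For $\BSD$ and $\BSI$, all pairs with $d\le2$ are forbidden, and we pack substitution balls as before.
For $\BD$, $\BI$ and $\BID$, all pairs with $\sigma\ge1$ are forbidden, so the insertion balls of the codewords are disjoint.
Inserting a symbol other than $x_t$ just before $x_t$, for $1\le t\le n$, gives $n$ distinct words. Hence $n|\C|\le q^{n+1}$.

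When $N_1<N\le N_2$, the forbidden rows are among Rows 1--4, so Theorem~\ref{thm:codes}(ii) gives the upper bound.
For $\BSD$ and $\BSI$, Rows 2 and 3 are forbidden, and $K_1$ gives the lower bound.
For $\BD$, $\BI$ and $\BID$, Rows 2 and 4 are forbidden. Here we apply Proposition~\ref{prop:clique} with $h=\lfloor\frac14\log_qn\rfloor$, $k=2h$ and, as in~\cite{CKY},
\[
K_2=\{(01)^t(10)^{h-t}:0\le t\le h\},\qquad |K_2|=h+1.
\]
Any two words of $K_2$ differ by replacing some $(10)^s$ with $(01)^s$, so they have $d\ge2$ and $\sigma=2$.

When $N>N_2$, only Rows 1 and 2 can be forbidden.
Row 2 alone is forbidden for $\BSD$ in (i). Both rows are forbidden for $\BSI$ in (i), and also in (ii). Row 1 alone is forbidden in (iii), and no row is forbidden otherwise.
These four cases were settled in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For odd $q$, the bounds $1$ and $\log_qq'$ coincide.
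For even $q\ge4$, the value is also $1$ if one appeals to Gumm~\cite{Gumm}, who showed that in every base $q\ge3$ one check digit can detect all single substitutions and adjacent transpositions.
Neither theorem above uses this result.
\end{remark}

\section{Conclusion}

Proposition~\ref{prop:checksum} shows that, once the counts of symbols and descents are fixed, two words with a common read have checksums that differ by a nonzero amount of size $O(\ell)$.
The number of reads only determines which spans $\ell$ a code must handle.
These are all spans up to $n$ for one or two reads, spans of length $O(\log n)$ in typical words for three or four reads, and spans at most two for five or more reads.
This accounts for the three ranges of redundancy found in~\cite{CKNY}.

We have not optimized the constant $M$, and for $N\in\{3,4\}$ the codes of~\cite{CKNY} have a smaller additive constant.
Finding the best constants, and an efficient encoder for the codes of Theorem~\ref{thm:codes}, are natural next questions.

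\end{document}
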